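\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\hm}{\mathfrak{m}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\BP}[1]{\medskip\noindent\textbf{Proof of #1.}}

\begin{document}

\title[The Moments of Harmonic Measure]{The Isoperimetric Problem for the Moments of Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Om\subseteq\R^n$, $n\geq2$, be an open set which contains the origin and has the volume of a ball of radius $R$. Let $M_p(\Om)$ be the value at the origin of the least harmonic majorant of $|x|^p$ in $\Om$. Our first main result is the inequality
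\[
M_p(\Om)\,\leq\,R^p,\qquad 0<p\leq n+2,
\]
with equality only for the centred ball, up to a polar set. The range of exponents is optimal. This settles in every dimension a conjecture of Sakai, who obtained the range $p\leq n+2^{1-n}$ in 1987. Our second main result is a Talenti type comparison principle for loads carrying the weight $|x|^{p-2}$, valid in the same range. As an application, every holomorphic function $f$ on the unit disc with $f(0)=0$ satisfies $\pi\|f\|_{H^4}^2\leq\mathrm{Area}(f(\mathbb{D}))$, which extends the Alexander--Taylor--Ullman inequality to the largest possible exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $\Om\subseteq\R^n$, $n\geq2$, be an open set of finite measure which contains the origin. This paper asks how far from the origin the harmonic measure of $\Om$ can lie, if only the volume of $\Om$ is known. Let $G_\Om$ be the Green function with pole at the origin, normalised by $-\Delta G_\Om=\delta_0$ and extended by zero outside the component of the pole. For $p>0$ we set
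\begin{equation}\label{1.1}
M_p(\Om)\,:=\,p(p+n-2)\int_\Om G_\Om(x)\,|x|^{p-2}\,dx .
\end{equation}
By the Riesz decomposition theorem, this is the value at the origin of the least harmonic majorant of $|x|^p$. If $\Om$ is bounded and $\hm_\Om$ is its harmonic measure at the origin, then
\begin{equation}\label{1.2}
M_p(\Om)\,=\,\int_{\p\Om}|x|^p\,d\hm_\Om ,
\end{equation}
which is the $p$-th moment of the point at which Brownian motion leaves $\Om$. We shall compare $M_p(\Om)$ with the \emph{volume radius}
\[
R(\Om)\,:=\,\left(\frac{\mL^n(\Om)}{\om_n}\right)^{1/n},
\]
where $\om_n$ is the volume of the unit ball. For a ball centred at the origin we have $M_p=R^p$. The problem is to find the exponents for which
\begin{equation}\label{1.3}
M_p(\Om)\,\leq\,R(\Om)^p
\end{equation}
holds for every $\Om$. By H\"older's inequality, these exponents form an interval.

When $p=2$, the quantity $M_2(\Om)/2n$ is the value of the torsion function at the origin, and \eqref{1.3} is a classical consequence of symmetrisation \cite{We,Ta}. In the plane it is equivalent to the inequality of Alexander, Taylor and Ullman \cite{ATU} between the $H^2$ norm of a holomorphic function and the area of its image. When $p>2$, the two factors in \eqref{1.1} compete. Symmetrisation increases the Green function, but it moves the domain to where the weight is smallest.

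The general problem was studied by Sakai \cite{Sa}. He showed that the best constant $c(p)$ in $M_p^{1/p}\leq c(p)R$ has order $p^{(n-1)/n}$ for large $p$, and that \eqref{1.3} holds when
\[
0<p\leq n+2^{1-n}.
\]
He conjectured that the true threshold is $n+2$, the exponent at which the centred ball loses its stability under translations. In the plane, the known range is thus $p\leq5/2$ and the conjectured one is $p\leq4$. We are not aware of any later extension of Sakai's range. Our first main result proves the conjecture.

\smallskip

\noindent\textbf{Notational convention:} \emph{Throughout, $\B_R$ is the open ball of radius $R$ centred at the origin, and $\B_R(a)$ is its translate centred at $a$. A domain is a connected open set, and ``smooth'' means of class $C^\infty$.}

\begin{theorem}[The isoperimetric inequality for the moments]\label{theorem1}
Let $n\geq2$, and let $\Om\subseteq\R^n$ be an open set of finite measure with $0\in\Om$. Set $R:=R(\Om)$. Then
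\[
M_p(\Om)\,\leq\,R^p\qquad\text{for all }0<p\leq n+2 .
\]
For each such $p$, equality holds if and only if $\Om=\B_R\setminus N$ for a relatively closed polar set $N$. If $p>n+2$, the inequality fails for $\Om=\B_R(a)$ whenever $|a|>0$ is small enough.
\end{theorem}

The endpoint is degenerate, because
\begin{equation}\label{1.4}
M_{n+2}\big(\B_R(a)\big)\,=\,R^{n+2}-R^{n-2}|a|^4,\qquad |a|<R .
\end{equation}
Hence no step of a proof can afford to lose a term of order $|a|^2$ on translated balls. We do not determine $c(p)$ for $p>n+2$.

For bounded $\Om$ and $0\leq\gamma\leq n$, Theorem \ref{theorem1} gives the sharp pointwise estimate
\begin{equation}\label{1.5}
|u(0)|\,\leq\,\frac{R(\Om)^{\gamma+2}}{(\gamma+2)(\gamma+n)}\,\big\||x|^{-\gamma}\Delta u\big\|_{L^\infty(\Om)},\qquad u\in W^{1,2}_0(\Om).
\end{equation}
The case $\gamma=0$ is the Faber--Krahn inequality for the hinged $\infty$-Bilaplacian in \cite{KP}.

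Our second main result allows general loads. Consider the measure
\[
d\mu_p\,:=\,|x|^{p-n}\,dx\quad\text{on }\R^n .
\]
For a measurable set $E$, let $E^\sharp$ be the centred open ball with $\mu_p(E^\sharp)=\mu_p(E)$, which may be empty or equal to $\R^n$. For a measurable function $\phi\geq0$ on $\Om$, let $\phi^\sharp$ be the radially nonincreasing function on $\R^n$ with $\{\phi^\sharp>t\}=\{\phi>t\}^\sharp$ for all $t\geq0$.

\begin{theorem}[Comparison principle for weighted loads]\label{theorem2}
Let $\Om$ and $R$ be as in Theorem \ref{theorem1}, and let $0<p\leq n+2$. Then every measurable $\phi:\Om\to[0,\infty)$ satisfies
\begin{equation}\label{1.6}
\int_\Om G_\Om\,\phi\,|x|^{p-2}\,dx\,\leq\,\int_{\B_R}G_{\B_R}\,\phi^\sharp\,|x|^{p-2}\,dx .
\end{equation}
The statement is false for every $p>n+2$.
\end{theorem}

The two sides of \eqref{1.6} are the values at the origin of the solutions of $-\Delta u=|x|^{p-2}\phi$ in $\Om$ and of $-\Delta v=|x|^{p-2}\phi^\sharp$ in $\B_R$, with zero boundary data. Note that $\B_R$ has the same \emph{Lebesgue} measure as $\Om$. When $p>n$ we have $\mu_p(\Om)\geq\mu_p(\B_R)$, so part of the rearranged load may fall outside $\B_R$. The comparison holds even though that part is discarded.

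We also find all $C^2$ radial functions which may replace $|x|^p$ in \eqref{1.2}--\eqref{1.3} (Proposition \ref{proposition3.4}), and we derive the $H^4$ inequality stated in the abstract (Corollary \ref{corollary3.5}).

We close the introduction by describing the origin of the method. To prove their Faber--Krahn inequality for the clamped $\infty$-Bilaplacian, Katzourakis and Parini \cite{KP} write a point value as an integral against the Green function. The bathtub principle then reduces their problem to the sets $\{G_\Om>t\}$, and Talenti's theorem \cite{Ta} provides the comparison with the ball. For further results on the unweighted clamped problem, see Bucur and Laugesen \cite{BL1,BL2}. We follow the scheme of \cite{KP}, with two changes.

The first change is in the bathtub sets. We apply the bathtub principle to $|x|^{n-2}G_\Om$ and the measure $\mu_p$. For $n\geq3$, this amounts to subtracting from $G_\Om$ a multiple of the fundamental solution instead of a constant. What remains is again a multiple of a Green function. Moreover, if $\Om$ is any ball containing the origin, all the resulting sets are balls.

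The second change is in the comparison. On these sets we run the level set argument of Weinberger and Talenti \cite{We,Ta}, but we replace the isoperimetric inequality by
\begin{equation}\label{1.7}
R(E)\int_{\p E}|x|^2\dH\,\geq\,n\int_E|x|^2\,dx\,+\,\frac{2n\,\om_n}{n+2}\,R(E)^{n+2}.
\end{equation}
This is an equality for \emph{every} ball, whatever its centre, and so it respects the degeneracy \eqref{1.4}. We prove it in the first Appendix by mass transportation, adapting Gromov's proof of the isoperimetric inequality \cite{Gr} in the form given in \cite{FMP}. The outcome is a monotonicity formula for the deficit $R^{n+2}-M_{n+2}$ along the bathtub sets.

\section{Bathtub sets, monotonicity and rigidity for the moment of order $n+2$}\label{section2}

This section is devoted to Theorem \ref{theorem1}. We argue in a sequence of lemmas, and until Lemma \ref{lemma2.6} we assume that $\Om$ is a smooth bounded domain containing the origin.

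Let $H\in C^\infty(\overline\Om)$ be the harmonic function with boundary values $|x|^{2-n}$ if $n\geq3$, and $\log|x|$ if $n=2$. In the first case $H>0$. We define
\begin{equation}\label{2.1}
F(x)\,:=\,
\begin{cases}
|x|\,H(x)^{\frac1{n-2}}, & n\geq3,\\[2pt]
|x|\,e^{-H(x)}, & n=2,
\end{cases}
\qquad\quad
\ell(s)\,:=\,\int_s^1\sigma^{n-3}\,d\sigma .
\end{equation}
The Green function equals $(|x|^{2-n}-H)/(n(n-2)\om_n)$ if $n\geq3$, and $(H-\log|x|)/2\pi$ if $n=2$. Therefore, in every dimension,
\begin{equation}\label{2.2}
n\om_n\,|x|^{n-2}\,G_\Om(x)\,=\,\ell\big(F(x)\big).
\end{equation}
It follows that $0<F<1$ in $\Om\setminus\{0\}$, whilst $F=1$ on $\p\Om$. The quotient $F(x)/|x|$ extends to a smooth positive function on $\overline\Om$, and we denote its value at the origin by $1/\rho$. If $\Om=\B_R$, then $F(x)=|x|/R$.

For $0<\tau\leq1$ we consider the sets
\[
\Om_\tau\,:=\,\{x\in\Om:F(x)<\tau\}.
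\]
By \eqref{2.2}, they are the superlevel sets of $|x|^{n-2}G_\Om$. We attach to them the quantities
\begin{equation}\label{2.3}
\begin{gathered}
V(\tau):=\mL^n(\Om_\tau),\qquad Z(\tau):=R(\Om_\tau)^{n+2},\qquad I(\tau):=\int_{\Om_\tau}|x|^2\,dx,\\
m_p(\tau)\,:=\,\frac{p(p+n-2)}{n\om_n}\int_{\Om_\tau}\ell(F/\tau)\,d\mu_p,\qquad m:=m_{n+2}.
\end{gathered}
\end{equation}
Note that $\Om_1=\Om$ and $m_p(1)=M_p(\Om)$. We call $\tau\in(0,1)$ \emph{regular} if $\D F\neq0$ on $\{F=\tau\}$. By Sard's theorem, almost every $\tau$ is regular.

\begin{lemma}\label{lemma2.1}
Let $\tau$ be regular. Then $\Om_\tau\Subset\Om$ is a smooth domain, and its Green function is
\[
G_\tau\,:=\,\frac{|x|^{2-n}}{n\om_n}\,\ell(F/\tau).
\]
For every $p>0$ we have
\begin{equation}\label{2.4}
m_p(\tau)\,=\,M_p(\Om_\tau)\,=\,\frac1{n\om_n\tau}\int_{\p\Om_\tau}|x|^{p+2-n}\,|\D F|\dH .
\end{equation}
\end{lemma}

\BP{Lemma \ref{lemma2.1}}
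The set $\Om_\tau$ is smooth because $\tau$ is regular. It is compactly contained in $\Om$ because $F=1$ on $\p\Om$. From \eqref{2.1} we compute
\[
G_\tau=\frac{|x|^{2-n}-\tau^{2-n}H}{n(n-2)\om_n}\quad(n\geq3),
\qquad
G_\tau=\frac{H+\log\tau-\log|x|}{2\pi}\quad(n=2).
\]
Thus $-\Delta G_\tau=\delta_0$, with $G_\tau>0$ in $\Om_\tau$ and $G_\tau=0$ on $\p\Om_\tau$. By the maximum principle, every component of $\Om_\tau$ contains the origin. Hence $\Om_\tau$ is connected and $G_\tau$ is its Green function. The first equality in \eqref{2.4} is now the definition \eqref{1.1}.

Since $\ell(1)=0$ and $\ell'(1)=-1$, the harmonic measure of $\Om_\tau$ has density
\[
|\D G_\tau|\,=\,\frac{|x|^{2-n}\,|\D F|}{n\om_n\tau}\quad\text{on }\p\Om_\tau .
\]
The second equality follows from \eqref{1.2}. \qed

\medskip

Next we relate the moment $m$ to the moment of inertia $I$.

\begin{lemma}\label{lemma2.2}
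The function $m$ is locally Lipschitz on $(0,1]$, and
\begin{equation}\label{2.5}
\tau m'(\tau)+(n-2)\,m(\tau)\,=\,\frac{2(n+2)}{\om_n}\,I(\tau)\qquad\text{for a.e.\ }\tau .
\end{equation}
Moreover, $Z(\tau)-m(\tau)=o(\tau^{n+2})$ as $\tau\to0$.
\end{lemma}

\BP{Lemma \ref{lemma2.2}}
A change of variables gives
\begin{equation}\label{2.6}
\tau^{n-2}\,\ell(F/\tau)\,=\,\int_F^\tau s^{n-3}\,ds\,=\,\ell(F)-\ell(\tau)\quad\text{in }\Om_\tau\setminus\{0\}.
\end{equation}
We insert this in \eqref{2.3} with $p=n+2$. By Fubini's theorem,
\begin{equation}\label{2.7}
m(\tau)\,=\,\frac{2(n+2)}{\om_n}\,\tau^{2-n}\int_0^\tau s^{n-3}\,I(s)\,ds .
\end{equation}
This yields the Lipschitz property and \eqref{2.5}.

The function $F(x)/|x|$ is bounded away from zero and tends to $1/\rho$ at the origin. Hence, for each $\e\in(0,1)$ and all small $\tau$,
\[
\B_{(1-\e)\rho\tau}\,\subseteq\,\Om_\tau\,\subseteq\,\B_{(1+\e)\rho\tau}.
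\]
Consequently, as $\tau\to0$,
\[
Z(\tau)=(\rho\tau)^{n+2}\big(1+o(1)\big),\qquad
I(\tau)=\frac{n\om_n}{n+2}(\rho\tau)^{n+2}\big(1+o(1)\big).
\]
By \eqref{2.7}, we also have $m(\tau)=(\rho\tau)^{n+2}(1+o(1))$. \qed

\medskip

The functions $V$ and $Z$ are nondecreasing, so they are differentiable almost everywhere. The next lemma is the main estimate of the paper.

\begin{lemma}\label{lemma2.3}
For a.e.\ $\tau\in(0,1)$ we have
\begin{equation}\label{2.8}
\tau m'+(n-2)\,m+4Z\,\leq\,2\sqrt{(n+2)\,m\,\tau Z'}\,\leq\,(n+2)\,m+\tau Z' .
\end{equation}
\end{lemma}

\BP{Lemma \ref{lemma2.3}}
By the coarea formula,
\begin{equation}\label{2.9}
\int_{\p\Om_\tau}\frac{d\mH^{n-1}}{|\D F|}\,\leq\,V'(\tau)\qquad\text{for a.e.\ }\tau .
\end{equation}
Fix a regular $\tau$ at which $V$ is differentiable and \eqref{2.5}, \eqref{2.9} hold. Set
\[
r:=R(\Om_\tau),\qquad A:=\int_{\p\Om_\tau}|x|^2\dH .
\]
The Cauchy--Schwarz inequality, \eqref{2.9} and \eqref{2.4} with $p=n+2$ give
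\begin{equation}\label{2.10}
A^2\,\leq\,\left(\int_{\p\Om_\tau}\frac{d\mH^{n-1}}{|\D F|}\right)\left(\int_{\p\Om_\tau}|x|^4\,|\D F|\dH\right)\leq\,n\om_n\,\tau\,m\,V' .
\end{equation}
Since $V=\om_nZ^{n/(n+2)}$, we have $r^2V'=n\om_nZ'/(n+2)$. Thus \eqref{2.10} becomes
\[
rA\,\leq\,n\om_n\sqrt{\frac{m\,\tau Z'}{n+2}} .
\]
On the other hand, inequality \eqref{1.7} (Lemma \ref{lemma4.1}) applied to $E=\Om_\tau$ gives
\[
rA\,\geq\,nI+\frac{2n\om_n}{n+2}\,Z .
\]
We combine the two bounds and multiply by $2(n+2)/(n\om_n)$, to obtain
\[
\frac{2(n+2)}{\om_n}\,I+4Z\,\leq\,2\sqrt{(n+2)\,m\,\tau Z'} .
\]
By \eqref{2.5}, this is the first inequality in \eqref{2.8}. The second one is the inequality between the geometric and arithmetic means. \qed

\begin{lemma}[The monotonicity formula]\label{lemma2.4}
The function
\[
Q(\tau)\,:=\,\frac{Z(\tau)-m(\tau)}{\tau^4}
\]
is nonnegative and nondecreasing on $(0,1]$. In particular,
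\[
M_p(\Om)\,\leq\,R(\Om)^p\qquad\text{for all }0<p\leq n+2 .
\]
\end{lemma}

\BP{Lemma \ref{lemma2.4}}
Comparing the outer terms of \eqref{2.8}, we find
\[
\tau\,(Z-m)'\,\geq\,4\,(Z-m)\qquad\text{a.e.\ in }(0,1),
\]
that is, $Q'\geq0$ almost everywhere. Since $m$ is locally Lipschitz and $Z$ is nondecreasing, the singular part of the distributional derivative of $Q$ is nonnegative as well. Hence $Q$ is nondecreasing.

By Lemma \ref{lemma2.2}, $Q(\tau)=o(\tau^{n-2})$ as $\tau\to0$. Since $n\geq2$, this gives $Q(0^+)=0$, and therefore $Q\geq0$. The inequality $Q(1)\geq0$ is the assertion for $p=n+2$. As $\hm_\Om$ is a probability measure, \eqref{1.2} and H\"older's inequality give
\begin{equation}\label{2.11}
M_p(\Om)^{1/p}\,\leq\,M_{n+2}(\Om)^{1/(n+2)},\qquad 0<p\leq n+2,
\end{equation}
which covers the other exponents. \qed

\medskip

We now identify the extremals among smooth domains.

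\begin{lemma}\label{lemma2.5}
If $M_{n+2}(\Om)=R(\Om)^{n+2}$, then $\Om$ is a ball centred at the origin.
\end{lemma}

\BP{Lemma \ref{lemma2.5}}
We have $Q(1)=0$, so $Z\equiv m$ on $(0,1]$ by Lemma \ref{lemma2.4}. The outer terms of \eqref{2.8} then coincide, and equality in the inequality of the means forces $\tau m'=(n+2)m$ almost everywhere. By \eqref{2.5},
\[
\int_{\Om_\tau}|x|^2\,dx\,=\,\frac{n\om_n}{n+2}\,R(\Om_\tau)^{n+2}\qquad\text{for a.e.\ }\tau .
\]
Choose a regular $\tau$ with this property. By the equality case of the bathtub principle (see \eqref{5.2}), the smooth domain $\Om_\tau$ is a centred ball. Both $F$ and $|x|$ are constant on its boundary, and hence so is $H$. Thus $H$ is constant in $\Om_\tau$, and by analyticity in all of $\Om$. It follows that $F(x)=|x|/\rho$. Since $F=1$ on $\p\Om$, we conclude that $\Om=\B_\rho$. \qed

\medskip

It remains to remove the assumptions of smoothness and boundedness.

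\begin{lemma}\label{lemma2.6}
Let $\Om$ be any domain of finite measure with $0\in\Om$, and let $R:=R(\Om)$. Then \eqref{2.11} holds and $M_{n+2}(\Om)\leq R^{n+2}$. In the case of equality, $\Om=\B_R\setminus N$ for a relatively closed polar set $N$.
\end{lemma}

\BP{Lemma \ref{lemma2.6}}
Let $(\Om^j)_{j\geq1}$ be an increasing sequence of smooth bounded domains which contain the origin and exhaust $\Om$. Let $H_j$ and $F_j$ be the associated functions. Since $G_{\Om^j}\uparrow G_\Om$, monotone convergence gives $M_p(\Om^j)\uparrow M_p(\Om)$. Both inequalities therefore follow from Lemma \ref{lemma2.4} and \eqref{2.11} for $\Om^j$.

To treat equality, we first bound $F_j$ from below. Let $x\in\Om^j$, and let $\hm_x$ be the harmonic measure of $\Om^j$ at $x$. Its barycentre is $x$. Hence Lemma \ref{lemma2.4}, applied to $\Om^j-x$ with $p=2$, gives
\[
\int|y|^2\,d\hm_x(y)\,=\,|x|^2+\int|y-x|^2\,d\hm_x(y)\,\leq\,|x|^2+R^2 .
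\]
By Jensen's inequality, $H_j(x)\geq(|x|^2+R^2)^{(2-n)/2}$ if $n\geq3$, and $H_j(x)\leq\frac12\log(|x|^2+R^2)$ if $n=2$. In both cases,
\begin{equation}\label{2.12}
F_j(x)\,\geq\,\frac{|x|}{\sqrt{|x|^2+R^2}} .
\end{equation}

The sequence $H_j$ converges monotonically to a harmonic function $H$ on $\Om$. The sequence $F_j$ decreases to a function $F$ which satisfies \eqref{2.1}, \eqref{2.2} and \eqref{2.12}. Define $\Om_\tau$, $Z$, $m$ and $Q$ from $F$ as before. For each $\tau$, the sets $\{F_j<\tau\}$ increase to $\Om_\tau$. By monotone convergence, the corresponding functions $Z_j$ and $m_j$ converge pointwise to $Z$ and $m$. Hence $Q$ is nonnegative and nondecreasing on $(0,1]$.

Suppose that $M_{n+2}(\Om)=R^{n+2}$, so that $Q\equiv0$. By \eqref{2.12}, we have $\Om_\tau\Subset\Om$ for all small $\tau$. Choose such a $\tau$ which is regular. The proof of Lemma \ref{lemma2.1} shows that $\Om_\tau$ is a smooth bounded domain with
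\[
M_{n+2}(\Om_\tau)\,=\,m(\tau)\,=\,Z(\tau)\,=\,R(\Om_\tau)^{n+2}.
\]
By Lemma \ref{lemma2.5}, it is a centred ball. As before, $H$ is then constant in $\Om$, and $F(x)=|x|/\rho$ for some $\rho>0$. Therefore $\Om\subseteq\B_\rho$ and $G_\Om=G_{\B_\rho}$ in $\Om$.

Now $G_\Om$ tends to zero at all points of $\p\Om$ outside a polar set, whilst $G_{\B_\rho}>0$ in $\B_\rho$. Thus $N:=\p\Om\cap\B_\rho$ is polar. The set $\B_\rho\setminus N$ is connected, and $\Om$ is both open and closed in it. Hence $\Om=\B_\rho\setminus N$, and $\rho=R$ because $N$ is a null set. \qed

\BP{Theorem \ref{theorem1}}
Replacing $\Om$ by the component of the origin does not change $M_p$, and it strictly decreases $R$ unless $\Om$ is connected. The inequality and the necessary condition for equality thus follow from Lemma \ref{lemma2.6} and \eqref{2.11}. The condition is also sufficient, because removing a relatively closed polar set changes neither the volume nor the Green function. The failure for $p>n+2$ is a direct computation, given in Lemma \ref{lemma3.3} below. \qed

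\begin{remark}
Let $\Om$ be a ball which contains the origin but is not centred there. Then $F$ is a constant multiple of $|x|/|x-x^*|$, where $x^*$ is the reflection of the origin in $\p\Om$. The sets $\Om_\tau$ are Apollonian balls, and $|x|^2|\D F|$ is constant on each $\p\Om_\tau$. Hence both \eqref{2.10} and \eqref{1.7} are equalities, and the whole deficit in \eqref{1.4} comes from the inequality of the means in \eqref{2.8}.
\end{remark}

\section{The comparison principle and the moments in the case of the ball}\label{section3}

In this section we prove Theorem \ref{theorem2}. We then compute the moments of translated balls, and we derive the remaining results announced in the introduction.

\medskip

\noindent\textbf{The case of general loads.} We begin with an estimate of Schwarz lemma type for the bathtub sets.

\begin{lemma}\label{lemma3.1}
Let $\Om$ be a smooth bounded domain with $0\in\Om$. Then, for $0<\tau\leq1$ and $0<p\leq n+2$,
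\[
R(\Om_\tau)\,\leq\,\tau R(\Om)\qquad\text{and}\qquad m_p(\tau)\,\leq\,\tau^pR(\Om)^p .
\]
\end{lemma}

\BP{Lemma \ref{lemma3.1}}
For regular $\tau$, the divergence theorem gives $nV(\tau)\leq\int_{\p\Om_\tau}|x|\dH$. We apply the Cauchy--Schwarz inequality, \eqref{2.9}, \eqref{2.4} with $p=n$, and Lemma \ref{lemma2.4} for the domain $\Om_\tau$. For a.e.\ $\tau$ this yields
\[
n^2V^2\,\leq\,V'\int_{\p\Om_\tau}|x|^2\,|\D F|\dH\,=\,n\om_n\tau\,V'\,M_n(\Om_\tau)\,\leq\,n\tau\,V'V .
\]
Thus $\tau V'\geq nV$ almost everywhere. Since $V$ is nondecreasing, it follows that $V(\tau)/\tau^n$ is nondecreasing, which proves the first claim.

For regular $\tau$, Lemma \ref{lemma2.4} now gives $m_p(\tau)\leq R(\Om_\tau)^p\leq\tau^pR(\Om)^p$. This extends to every $\tau$, because $m_p$ is continuous. \qed

\medskip

Let us write $g_\Om:=n\om_n|x|^{n-2}G_\Om$.

\begin{proposition}\label{proposition3.2}
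Let $\Om$ and $R$ be as in Theorem \ref{theorem1}, and let $0<p\leq n+2$. Then
\begin{equation}\label{3.1}
\int_\Om(g_\Om-t)^+\,d\mu_p\,\leq\,\int_{\B_R}(g_{\B_R}-t)^+\,d\mu_p\qquad\text{for all }t\geq0 .
\end{equation}
\end{proposition}

\BP{Proposition \ref{proposition3.2}}
The right hand side increases with $R$. By exhaustion and monotone convergence, we may therefore assume that $\Om$ is a smooth bounded domain. If $t\geq\ell(0^+)$, both sides vanish by \eqref{2.2}. Otherwise $t=\ell(\tau)$ for some $\tau\in(0,1]$, and \eqref{2.2}, \eqref{2.3} and \eqref{2.6} give
\[
\int_\Om(g_\Om-t)^+\,d\mu_p\,=\,\frac{n\om_n\,\tau^{n-2}}{p(p+n-2)}\,m_p(\tau).
\]
By Lemma \ref{lemma3.1}, we have $m_p(\tau)\leq(\tau R)^p$. For the ball $\B_R$, the same identity holds with $m_p(\tau)=(\tau R)^p$. \qed

\BP{Theorem \ref{theorem2}}
Up to the factor $n\om_n$, the two sides of \eqref{1.6} are $\int g_\Om\,\phi\,d\mu_p$ and $\int g_{\B_R}\,\phi^\sharp\,d\mu_p$. By the layer cake formula, it is enough to prove that
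\begin{equation}\label{3.2}
\int_Eg_\Om\,d\mu_p\,\leq\,\int_{E^\sharp\cap\B_R}g_{\B_R}\,d\mu_p
\end{equation}
for every measurable $E\subseteq\Om$ of positive measure.

If $E^\sharp\supseteq\B_R$, this follows from \eqref{3.1} with $t=0$. Otherwise $E^\sharp=\B_{\tau R}$ for some $\tau\in(0,1)$, and then $E^\sharp=\{g_{\B_R}>t\}$ with $t=\ell(\tau)$. By the bathtub principle \eqref{5.1} and by \eqref{3.1},
\[
\begin{split}
\int_Eg_\Om\,d\mu_p\,&\leq\,t\,\mu_p(E)+\int_\Om(g_\Om-t)^+\,d\mu_p\\
&\leq\,t\,\mu_p(E^\sharp)+\int_{\B_R}(g_{\B_R}-t)^+\,d\mu_p\,=\,\int_{E^\sharp}g_{\B_R}\,d\mu_p .
\end{split}
\]
This proves \eqref{3.2}. Finally, if $\phi\equiv1$ then $\phi^\sharp\leq1$, so \eqref{1.6} implies \eqref{1.3}. Hence \eqref{1.6} cannot hold in general when $p>n+2$. \qed

\medskip

\noindent\textbf{The case of the ball.} The next computation shows that $n+2$ is the exact threshold.

\begin{lemma}\label{lemma3.3}
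Identity \eqref{1.4} holds. Moreover, if $\Psi\in C^2(0,\infty)$, then as $a\to0$,
\begin{equation}\label{3.3}
\begin{split}
\int\Psi\big(|x|^{n+2}\big)\,d\hm_{\B_R(a)}\,=\;&\Psi(R^{n+2})\\
&+\frac{(n+2)^2R^{2n+2}}{2n}\,\Psi''(R^{n+2})\,|a|^2+o(|a|^2).
\end{split}
\end{equation}
In particular, $M_p(\B_R(a))>R^p$ if $p>n+2$ and $|a|>0$ is small enough.
\end{lemma}

\BP{Lemma \ref{lemma3.3}}
By Poisson's formula, the harmonic measure of $\B_R(a)$ at the origin has density $(R^2-|a|^2)/(n\om_nR|x|^n)$. Hence
\[
M_{n+2}\big(\B_R(a)\big)=\frac{R^2-|a|^2}{n\om_nR}\int_{\p\B_R(a)}|x|^2\dH=R^{n-2}\big(R^2-|a|^2\big)\big(R^2+|a|^2\big),
\]
which is \eqref{1.4}.

Write $x=a+R\theta$ with $|\theta|=1$, and set $X:=|x|^{n+2}-R^{n+2}$. Then
\[
X\,=\,(n+2)R^{n+1}\,a\cdot\theta+O(|a|^2),
\]
and the density of harmonic measure with respect to the uniform probability on the sphere is $1+O(|a|)$. So $X^2$ has mean $(n+2)^2R^{2n+2}|a|^2/n+O(|a|^3)$, whilst $X$ has mean $O(|a|^4)$ by \eqref{1.4}. Taylor's formula now gives \eqref{3.3}. For the last claim, take $\Psi(s)=s^{p/(n+2)}$. \qed

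\begin{proposition}[The admissible radial functions]\label{proposition3.4}
Let $\psi\in C^2(0,\infty)$. The inequality
\[
\int_{\p\Om}\psi(|x|)\,d\hm_\Om\,\leq\,\psi\big(R(\Om)\big)
\]
holds for every bounded open set $\Om\ni0$ if and only if $\Psi(s):=\psi(s^{1/(n+2)})$ is concave and nondecreasing.
\end{proposition}

\BP{Proposition \ref{proposition3.4}}
Suppose that $\Psi$ is concave and nondecreasing. By Jensen's inequality and Theorem \ref{theorem1}, the integral is at most $\Psi(M_{n+2}(\Om))\leq\Psi(R(\Om)^{n+2})$.

Conversely, suppose that the inequality always holds. Then \eqref{3.3} gives $\Psi''\leq0$. Taking for $\Om$ the union of $\B_R$ and a distant ball of arbitrary volume, we get $\psi(R)\leq\psi(R')$ whenever $R<R'$. \qed

\medskip

\noindent\textbf{The case of holomorphic functions.} Let $\mathbb{D}$ be the unit disc, and let the norm of the Hardy space $H^p$ be taken with respect to normalised arc length. In the next statement, area is counted \emph{without} multiplicity.

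\begin{corollary}\label{corollary3.5}
Let $f$ be holomorphic and nonconstant in $\mathbb{D}$, with $f(0)=0$ and $\mL^2(f(\mathbb{D}))<\infty$. Then
\[
\|f\|_{H^p}^2\,\leq\,\frac1\pi\,\mL^2\big(f(\mathbb{D})\big),\qquad 0<p\leq4 .
\]
Equality holds if and only if $f$ is a constant multiple of an inner function. For every $p>4$, the inequality fails for some M\"obius map.
\end{corollary}

\BP{Corollary \ref{corollary3.5}}
Let $\Om:=f(\mathbb{D})$ and $R:=R(\Om)$, and let $h$ be the least harmonic majorant of $|w|^p$ in $\Om$. Then $h\circ f$ is a harmonic majorant of $|f|^p$. By Theorem \ref{theorem1},
\[
\|f\|_{H^p}^p\,\leq\,h(0)\,=\,M_p(\Om)\,\leq\,R^p .
\]
If equality holds, then $\Om\subseteq\B_R$. Thus $|f|\leq R$ and $\|f\|_{H^p}=R$, so $f/R$ is inner. Conversely, if $f/c$ is inner with $c>0$, then $\|f\|_{H^p}=c$ and $\Om\subseteq\B_c$, which forces equality.

Finally, a M\"obius map of $\mathbb{D}$ onto $\B_R(a)$ which fixes the origin has $\|f\|_{H^p}^p=M_p(\B_R(a))$. The last claim follows from Lemma \ref{lemma3.3}. \qed

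\section{Appendix: A weighted isoperimetric inequality which is sharp for all balls}

Here we prove \eqref{1.7}. The transportation method is that of \cite{Gr,FMP}. The additional point is that the cross term produced by the weight can be bounded sharply by means of the inverse map.

\begin{lemma}\label{lemma4.1}
Let $E\subseteq\R^n$ be a nonempty smooth bounded open set, and let $r:=R(E)$. Then
\[
r\int_{\p E}|x|^2\dH\,\geq\,n\int_E|x|^2\,dx+\frac{2n\om_n}{n+2}\,r^{n+2}.
\]
Equality holds whenever $E$ is a ball.
\end{lemma}

\BP{Lemma \ref{lemma4.1}}
Let $T=\D\varphi$ be the Brenier map from $E$ to $\B_r$, and let $S=\D\chi$ be the Brenier map from $\B_r$ to $E$ (Theorem \ref{theorem5.1}). Almost everywhere in $E$, the Alexandrov Hessian of $\varphi$ is nonnegative and has determinant $1$. Its trace is therefore at least $n$.

The distributional Laplacian of a convex function is a nonnegative measure, whose absolutely continuous part is the trace of the Alexandrov Hessian. Hence
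\begin{equation}\label{4.1}
n\int_E\eta\,dx\,\leq\,-\int_ET\cdot\D\eta\,dx
\end{equation}
for every Lipschitz function $\eta\geq0$ on $\R^n$ which vanishes outside $E$. The same is true with $(S,\B_r)$ in place of $(T,E)$.

Let $d(x):=\mathrm{dist}(x,\R^n\setminus E)$ and $\eta_\e:=\min\{1,d/\e\}$. We take $\eta=|x|^2\eta_\e$ in \eqref{4.1}. Since $|T|\leq r$ a.e.\ in $E$, we obtain
\[
n\int_E|x|^2\eta_\e\,dx+2\int_E\eta_\e\,x\cdot T\,dx\,\leq\,\frac r\e\int_{\{0<d<\e\}}|x|^2\,dx .
\]
Letting $\e\to0$ and using the smoothness of $\p E$, we find
\begin{equation}\label{4.2}
n\int_E|x|^2\,dx+2\int_Ex\cdot T(x)\,dx\,\leq\,r\int_{\p E}|x|^2\dH .
\end{equation}

Next, $T$ preserves Lebesgue measure and $S\circ T$ is the identity a.e.\ in $E$. We apply \eqref{4.1} for $(S,\B_r)$ with $\eta(y)=\frac12(r^2-|y|^2)^+$. This gives
\begin{equation}\label{4.3}
\int_Ex\cdot T(x)\,dx\,=\,\int_{\B_r}S(y)\cdot y\,dy\,\geq\,\frac n2\int_{\B_r}\big(r^2-|y|^2\big)\,dy\,=\,\frac{n\om_n}{n+2}\,r^{n+2}.
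\end{equation}
The inequality follows from \eqref{4.2} and \eqref{4.3}. If $E=\B_r(a)$, both of its sides equal $n\om_nr^n(r^2+|a|^2)$. \qed

\begin{remark}
Lemma \ref{lemma4.1} contains two known inequalities for the weight $|x|^2$. Combined with \eqref{5.2}, it shows that centred balls minimise $\int_{\p E}|x|^2$ at fixed volume, which is a case of \cite{BBMP}. If instead one fixes $\int_E|x|^2$ and minimises the resulting lower bound over $r$, one finds that balls whose boundary passes through the origin are optimal. This is a case of \cite{BBCLT}.
\end{remark}

\section{Appendix: Standard results used in the proofs}

For ease of reference, we state the published results on which the proofs rely.

\medskip

\noindent\textbf{Optimal maps.} The following is due to Brenier \cite{Br} and McCann \cite{Mc}; see also \cite[Chapters 2 and 4]{Vi}.

\begin{theorem}\label{theorem5.1}
Let $E,E'\subseteq\R^n$ be bounded open sets of equal positive measure. There exist convex Lipschitz functions $\varphi,\chi:\R^n\to\R$ with the following properties.
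\begin{enumerate}
\item[(i)] $\D\varphi$ pushes Lebesgue measure on $E$ forward to Lebesgue measure on $E'$, and $\D\chi$ does the reverse.
\item[(ii)] $\D\chi(\D\varphi(x))=x$ for a.e.\ $x\in E$.
\item[(iii)] The Alexandrov Hessians satisfy $\det\D^2\varphi=1$ a.e.\ in $E$ and $\det\D^2\chi=1$ a.e.\ in $E'$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Potential theory.} Every domain $\Om$ of finite measure has a Green function. We use the following facts, for which we refer to \cite[Chapters 4--6]{AG}.
\begin{enumerate}
\item[(i)] The Green functions of an increasing exhaustion of $\Om$ increase to that of $\Om$.
\item[(ii)] If the Green potential of the Riesz measure of a subharmonic function is not identically infinite, then the sum of the function and this potential is its least harmonic majorant.
\item[(iii)] The Green function tends to zero at every point of $\p\Om$ outside a polar set.
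\item[(iv)] A relatively closed polar subset of $\Om$ is a null set. Its removal leaves $\Om$ connected and does not alter the Green function.
\end{enumerate}

\medskip

\noindent\textbf{The bathtub principle.} We use the following form of \cite[Theorem 1.14]{LL}. Let $\mu$ be a measure, let $g$ be measurable, and let $t\in\R$ be such that $(g-t)^+$ is integrable. Then every measurable set $E$ satisfies
\begin{equation}\label{5.1}
\int_E(g-t)\,d\mu\,\leq\,\int(g-t)^+\,d\mu ,
\end{equation}
with equality if and only if $\{g>t\}\subseteq E\subseteq\{g\geq t\}$ up to null sets. The choice $\mu=\mL^n$, $g=-|x|^2$, $t=-R(E)^2$ gives
\begin{equation}\label{5.2}
\int_E|x|^2\,dx\,\geq\,\frac{n\om_n}{n+2}\,R(E)^{n+2},
\end{equation}
with equality if and only if $E$ is a centred ball up to a null set.

\begin{thebibliography}{99}

\bibitem{ATU} H. Alexander, B. A. Taylor and J. L. Ullman, \emph{Areas of projections of analytic sets}, Invent. Math. \textbf{16} (1972), 335--341.

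\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{BBMP} M. F. Betta, F. Brock, A. Mercaldo and M. R. Posteraro, \emph{A weighted isoperimetric inequality and applications to symmetrization}, J. Inequal. Appl. \textbf{4} (1999), 215--240.

\bibitem{BBCLT} W. Boyer, B. Brown, G. R. Chambers, A. Loving and S. Tammen, \emph{Isoperimetric regions in $\R^n$ with density $r^p$}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 236--265.

\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{BL1} D. Bucur and R. S. Laugesen, \emph{Elliptic rearrangement for Poisson equations with mean-zero data}, arXiv:2610.29783 (2026).

\bibitem{BL2} D. Bucur and R. S. Laugesen, \emph{Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions}, arXiv:2610.29840 (2026).

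\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. \textbf{182} (2010), 167--211.

\bibitem{Gr} M. Gromov, Appendix I in: V. D. Milman and G. Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, Lecture Notes in Math. 1200, Springer, Berlin, 1986.

\bibitem{KP} N. Katzourakis and E. Parini, \emph{The eigenvalue problem for the $\infty$-Bilaplacian}, arXiv:1703.03648 (2017).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{Sa} M. Sakai, \emph{Isoperimetric inequalities for the least harmonic majorant of $|x|^p$}, Trans. Amer. Math. Soc. \textbf{299} (1987), 431--472.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

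\bibitem{Vi} C. Villani, \emph{Topics in Optimal Transportation}, Amer. Math. Soc., Providence, 2003.

\bibitem{We} H. F. Weinberger, \emph{Symmetrization in uniformly elliptic problems}, in: Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962, 424--428.

\end{thebibliography}

\end{document}
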